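\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title[Sharp bounds for angular derivatives]{Sharp Bounds for Angular Derivatives in Terms of M\"obius Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an analytic self-mapping of the unit disc with $f(0)=0$ and let $A(f)$ be its accumulated M\"obius distortion. We prove that $\|\log|f'|\|_p\le K_p\|A(f)\|_p$ for $0<p<\infty$, which answers a question of Bampouras and Nicolau. The best constants satisfy $K_1=2/(\pi-2)$ and $K_p\sim p/(e\log 2)$ as $p\to\infty$. We also show that an estimate $\int|f'|^se^{-cA(f)}\,dm\le1$ holds exactly when $s<1/2$, and we describe the rearrangement invariant spaces which do not distinguish $\log|f'|$ from $A(f)$.
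\end{abstract}

\maketitle

\section{Introduction}

Let $d_h$ be the distance in the unit disc $\D$ induced by the hyperbolic metric $2|dz|/(1-|z|^2)$, and let $m$ be Lebesgue measure on the unit circle $\T$, with $m(\T)=1$. The hyperbolic derivative and the M\"obius distortion of an analytic mapping $f:\D\to\D$ are
\[
D_hf(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2},\qquad \mu(f)(z)=1-D_hf(z).
\]
By the Schwarz--Pick lemma $\mu(f)$ is positive, unless $f$ is an automorphism. We compare the two boundary functions
\[
A(f)(\xi)=\int_0^1\mu(f)(r\xi)\frac{2\,dr}{1-r^2},\qquad
|f'(\xi)|=\lim_{r\to1}\frac{1-|f(r\xi)|}{1-r},\qquad \xi\in\T .
\]
The first is the accumulated M\"obius distortion. The second is the modulus of the angular derivative when this exists in the sense of Carath\'eodory, and is infinite otherwise. See \cite[Chapter 4]{shapiro}. We denote by $\mathcal S$ the class of analytic mappings $f:\D\to\D$ with $f(0)=0$.

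Gumenyuk, Kourou, Moucha and Roth \cite{GKMR} and Ivrii and Urba\'nski \cite{IU} showed that these two functions are finite at the same points, and that
\begin{equation}\label{easy}
A(f)(\xi)\le\log|f'(\xi)|,\qquad f\in\mathcal S,\ \xi\in\T .
\end{equation}
See \cite[Lemma 3.1]{BN} for this form of the estimate. It is observed in \cite{BN,GKMR} that \eqref{easy} cannot be reversed, because for $0<\beta<1$,
\begin{equation}\label{deg2}
f(z)=z\frac{z-\beta}{1-\beta z}\quad\text{has}\quad |f'(1)|=\frac2{1-\beta},\quad A(f)(1)=\log(2+2\beta).
\end{equation}
Nevertheless, Bampouras and Nicolau \cite[Theorem 1.1]{BN} proved that for an inner function $f$ and $0<p<\infty$, the conditions $\log|f'|\in L^p(\T)$ and $A(f)\in L^p(\T)$ are equivalent. For $p=1$, the case of finite entropy, see also \cite[Lemma 5.2]{IN}. The argument in \cite{BN} is based on a good-$\lambda$ inequality and yields
\begin{equation}\label{BNineq}
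\|\log|f'|\|_p^p\le C_1\|A(f)\|_p^p+C_2,\qquad f\in\mathcal S,
\end{equation}
with unspecified constants depending on $p$. Whether $C_2$ can be removed is left open at the end of \cite[Section 3]{BN}. Our first result shows that it can, and identifies the critical value of $C_1$ for every $p$. Throughout the paper
\[
\kappa=\frac{2}{\pi-2}=1.7519\ldots
\]

\begin{theo}\label{main}
Let $0<p<\infty$.

(a) There is a finite constant $K_p$ such that
\[
\|\log|f'|\|_p\le K_p\|A(f)\|_p,\qquad f\in\mathcal S .
\]
The least such constant satisfies $\kappa\le K_p\le C(1+p)$, with $C$ absolute, and
\[
K_1=\frac2{\pi-2},\qquad \lim_{p\to\infty}\frac{K_p}{p}=\frac1{e\log2}.
\]

(b) If $C_1>\kappa^p$, then \eqref{BNineq} holds for some $C_2$. If $C_1<\kappa^p$, it holds for no $C_2$.
\end{theo}

The $L^p$ estimates reflect an inequality at the exponential scale. We agree that $|f'|^se^{-cA(f)}=0$ where $A(f)=\infty$.

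\begin{theo}\label{expo}
For $s>0$ let $c(s)$ be the infimum of the numbers $c>0$ such that
\begin{equation}\label{expineq}
\int_\T|f'|^s e^{-cA(f)}\,dm\le1,\qquad f\in\mathcal S .
\end{equation}
Then $c(s)<\infty$ if and only if $s<1/2$. Moreover
\[
c(s)=\kappa s+O(s^2)\ \text{ as }s\to0,\qquad
c(s)\sim\frac1{\log4}\log\frac1{1-2s}\ \text{ as }s\to\frac12 .
\]
\end{theo}

In both theorems the lower bounds come from finite Blaschke products, so they remain valid within the class of inner functions. We do not determine the exact value of $c(s)$, nor that of $K_p$ for $p\ne1$. The main step is the following decomposition of the circle.

\begin{theo}\label{local}
For every $0<a<\log4$ there is a constant $C_a$ with the following property. Given $f\in\mathcal S$, there is a Borel set $E\subset\{A(f)\ge a\}$ such that $\log|f'|\le C_aA(f)$ at every point of $\T\setminus E$, and
\[
\int_E|f'|^s\,(1-2s)^{A(f)/a}\,e^{-C_aA(f)}\,dm\le m(E),\qquad 0<s<1/2 .
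\]
\end{theo}

In particular, \eqref{easy} can be reversed, up to the factor $C_a$, at every point where $A(f)<a<\log 4$. By \eqref{deg2}, this fails for $a=\log4$.

As a consequence we find all the rearrangement invariant spaces in which the theorem of Bampouras and Nicolau holds. Banach function spaces are understood as in \cite{BS}. In particular, they contain $L^\infty(\T)$, and $0\le h_n\uparrow h$ implies $\|h_n\|\uparrow\|h\|$.

\begin{cor}\label{spaces}
(a) Let $\mathcal X$ be a rearrangement invariant Banach function space on $\T$. The conditions $\log|f'|\in\mathcal X$ and $A(f)\in\mathcal X$ are equivalent for all inner functions $f$ if and only if the function $\log|1-\xi|$ belongs to $\mathcal X$.

(b) Let $f$ be inner. Then $f'$ lies in some Hardy space $H^s$, $s>0$, if and only if $e^{A(f)}\in L^q(\T)$ for some $q>0$. If $e^{A(f)}\in L^q(\T)$ for all $q<\infty$, then $f'\in H^s$ for all $s<1/2$.

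(c) There is a Blaschke product $f$ with $A(f)\in L^\infty(\T)$ and $f'\notin H^{1/2}$.
\end{cor}

Let us describe the ideas. As in \cite{IU}, the image of a radius is close to a geodesic wherever $\mu(f)$ is small. Thus $\log|f'(\xi)|$ can be much larger than $A(f)(\xi)$ only if this image turns around and travels towards the origin for a long time. We show that each turn adds almost $\log 4$ to $A(f)(\xi)$, and we count the radii along which a long return trip occurs. The constant $\kappa$ has a different source, namely a differential inequality for the hyperbolic derivative. To exploit it we use a version of the transform $u-yu_y-\int_y^1h\Delta u\,dh$ of Llorente and Nicolau \cite{LN}. They apply it to prove a law of the iterated logarithm for $d_h(0,f(r\xi))$, in which the error is measured in terms of $\log(1/(1-r))$. Here the error has to be controlled by $A(f)$ itself. The form of \eqref{expineq} is modelled on the exponential estimates for square functions in \cite{CWW}.

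Section \ref{sec2} contains the estimates along a radius, and Theorem \ref{local} is proved in Section \ref{sec3}. Theorems \ref{main} and \ref{expo} are proved in Section \ref{sec4} and Corollary \ref{spaces} in Section \ref{sec5}. The letter $C$ stands for an absolute constant and $C_a$ for a constant depending only on $a$, not necessarily the same at each occurrence.

\section{Preliminaries}\label{sec2}

Write $z=r\xi$ with $\xi=e^{i\theta}$ and $r=\tanh(t/2)$, so that $t=d_h(0,z)$. A dot denotes $\partial_t$, and $X=(\sinh t)^{-1}\partial_\theta$. The gradient $\nabla$, the Hessian $\nabla^2$ and the Laplacian $\Delta$ always refer to the hyperbolic metric. The frame $\partial_t,X$ is orthonormal and parallel along radii. Hence $\ddot u=\nabla^2u(\partial_t,\partial_t)$ and $\partial_t(Xu)=\nabla^2u(\partial_t,X)$. Also,
\begin{equation}\label{polar}
X\dot u=\partial_t(Xu)+\coth t\,Xu,\qquad \Delta u=\ddot u+\coth t\,\dot u+X^2u .
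\end{equation}

Fix $f\in\mathcal S$. Our estimates are trivial for rotations and for $f\equiv0$, so we exclude these. We abbreviate $D=D_hf$, $\mu=\mu(f)$, $A=A(f)$ and $L=L(f)=\log|f'|$ on $\T$. Let $A_t(\xi)$ be the integral of $\mu$ over the part of the radius $[0,\xi)$ within distance $t$ of the origin, so that $A=A_\infty$. Put $b(z)=-\log(1-|z|^2)$, which satisfies $\dot b=r$, and
\[
G=b-b\circ f,\qquad x=\partial_t(b\circ f),\qquad y=X(b\circ f)=-XG,\qquad g=\dot G=r-x .
\]
The function $G$ is the one used in \cite{BN}. Since $\Delta b=1$, we have $\Delta G=1-D^2$.

We will use the following normalization at a point $z\in\D$. Let $w=f(z)$ and choose an automorphism $\sigma$ of $\D$ with $\sigma(0)=z$ such that
\[
F=\frac{f\circ\sigma-w}{1-\overline w\,f\circ\sigma}=a_1\zeta+a_2\zeta^2+\cdots
\]
has $a_1\ge0$. The classical estimate for the coefficients of a bounded analytic function, applied to $F(\zeta)/\zeta$, gives
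\begin{equation}\label{coef}
a_1=D(z),\qquad |a_n|\le1-D(z)^2\le2\mu(z),\quad n\ge2 .
\end{equation}
Moreover
\begin{equation}\label{norm}
b\circ f\circ\sigma=b(w)+b\circ F+2\log|1+\overline wF| .
\end{equation}
Part (b) of the next lemma is the infinitesimal form of \cite[Corollary 3.7]{BM}. Part (c) is a variant of the curvature estimate in \cite{IU}.

\begin{lm}\label{basic}
(a) $x^2+y^2=|f|^2D^2\le r^2$. Hence $0\le g\le2r$, and $G(r\xi)$ increases to $L(\xi)$ as $r\to1$.

(b) $|\nabla D|\le1-D^2\le2\mu$ where $D\neq0$. Hence $\mu(z)\le e^{2d_h(z,z')}\mu(z')$ for $z,z'\in\D$.

(c) $\dot g+\frac12(r^2-x^2)\le4\mu$. Hence $g+\frac12\int_0^t(r^2-x^2)\le4A_t$ on every radius.

(d) $|Xg|\le C(\mu+|y|)$.
\end{lm}

\begin{proof}
Part (a) follows from $|\nabla b(w)|=|w|$ and the Schwarz lemma. The function $D\circ\sigma$ is the modulus of
\begin{equation}\label{Fh}
\frac{(1-|\zeta|^2)F'(\zeta)}{1-|F(\zeta)|^2}=a_1+2a_2\zeta+3a_3\zeta^2-a_1(1-a_1^2)|\zeta|^2+O(|\zeta|^3).
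\end{equation}
Thus $|\nabla D(z)|=|a_2|$, and (b) follows from \eqref{coef}.

Let $|\omega|=1$. Along the geodesic $\zeta=\omega\tanh(\tau/2)$, the first derivative of \eqref{norm} at $\tau=0$ is $\operatorname{Re}(\overline wa_1\omega)$ and the second is
\[
\tfrac12(1+|w|^2)a_1^2-\big(\operatorname{Re}(\overline wa_1\omega)\big)^2+\operatorname{Re}(\overline wa_2\omega^2).
\]
Therefore $\nabla^2(b\circ f)$ differs from $\frac12(1+|f|^2)D^2\,\mathrm{Id}-\nabla(b\circ f)\otimes\nabla(b\circ f)$ by a symmetric form of norm at most $1-D^2$. Since $|f|\ge|x|$, we get
\[
\dot g=\frac{1-r^2}2-\dot x\le x^2-\frac{r^2+|f|^2}2+2(1-D^2)\le\frac{x^2-r^2}2+4\mu,
\]
which is (c). We also get $|\dot y|\le|y|+2\mu$. As $y\to0$ when $t\to0$, Gronwall's lemma and (b) give $|y|\le Ct\mu$ for $t\le1$. Now (d) follows from $Xg=-\dot y-y\coth t$.
\end{proof}

The image of a radius moves away from the origin at almost unit speed when $x$ is close to $1$, and towards the origin when $x$ is close to $-1$. Near $\T$ these cases correspond to $g\approx0$ and $g\approx2$. The next lemma shows that, where $\mu$ is small, the points of a circle at which $g$ is not small stay together.

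\begin{lm}\label{cluster}
Given $\epsilon,R>0$ there is $\eta>0$, independent of $f$, with the following property. Suppose that $\mu(z)\le\eta$, and that $|z_j|=r$, $d_h(z_j,z)\le R$ and $g(z_j)\ge\epsilon$ for $j=1,2$. Then $|z_1-z_2|\le4(1-r^2)/\epsilon$.
\end{lm}

\begin{proof}
Normalize at $z$, and define an automorphism $\varphi$ by $\varphi(\sigma(\zeta))=(\zeta+w)/(1+\overline w\zeta)$. By \eqref{coef}, $F$ tends to the identity locally uniformly as $\eta\to0$. Compare \eqref{norm} with the same formula for $\varphi$. If $\eta$ is small in terms of $\epsilon$ and $R$, we see that $|\nabla(b\circ f-b\circ\varphi)|\le\epsilon/2$ within distance $R$ of $z$. Let $q=\varphi^{-1}(0)$. Then
\[
\frac\epsilon2\le|\nabla(b-b\circ\varphi)(z_j)|=\frac{(1-r^2)|q|}{|1-\overline qz_j|}.
\]
So $q\ne0$, and both points lie within Euclidean distance $2(1-r^2)/\epsilon$ of $1/\overline q$.
\end{proof}

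We now compute the cost of a turn.

\begin{lm}\label{turn}
Given $0<a<\log4$ there is $0<\epsilon<1/4$, independent of $f$, with the following property. Fix a radius and $0\le t'<t''$. Suppose that $g(t'')\ge2-2\epsilon$, and that either $t'=0$ or $x(t')\ge1-3\epsilon$. Then $A_{t''}-A_{t'}\ge a$.
\end{lm}

\begin{proof}
Fix $0<\delta<1/3$ with $2\log(2-3\delta)-\sqrt{6\delta}\ge a$. We first show that
\begin{equation}\label{turn0}
x(t')\ge1-\delta\ \text{ and }\ x(t'')\le-1+\delta\quad\Longrightarrow\quad A_{t''}-A_{t'}\ge a .
\end{equation}
At the two points in question $|f|\ge1-\delta$. Choose $\omega\in\T$ such that $|\omega-f|\ge1$ at both of them, and put
\[
H=\frac{1-|f|^2}{|\omega-f|^2},\qquad q=-\partial_t\log H=x+2\,\partial_t\log|\omega-f| .
\]
Then $|\nabla\log H|=D$ everywhere, and $|q-x|\le1-|f|^2\le2\delta$ at $t'$ and $t''$.

The positive harmonic function $H$ is the Poisson integral of a measure $\nu$. On our radius the Poisson kernel is $P=(\cosh t-\cos\vartheta\sinh t)^{-1}$, where the angle $\vartheta$ is measured from the endpoint of the radius. Let $u=-\partial_t\log P$ and $v=|X\log P|=|\sin\vartheta|P$. Then
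\[
u^2+v^2=1,\qquad \dot u=v^2,\qquad \dot v=-uv .
\]
Write $\langle h\rangle=H^{-1}\int hP\,d\nu$. We have $q=\langle u\rangle$ and $\partial_t\langle h\rangle=\langle\dot h-uh\rangle+q\langle h\rangle$. Consequently
\[
\dot q=2\langle v^2\rangle-(1-q^2),\qquad \partial_t\langle uv\rangle=\langle v(3v^2-2+qu)\rangle ,
\]
and $D\le\sqrt{q^2+\langle v\rangle^2}\le\langle\sqrt{q^2+v^2}\rangle$. Consider
\[
\Psi=\operatorname{sgn}(q)\log(1+|q|)-\tfrac12\langle uv\rangle .
\]
Using $2/(1+k)\ge(3-k)/2$ with $k=|q|$, we obtain $\mu+\dot\Psi\ge\langle N(|q|,v)\rangle$, where
\[
N(k,v)=\frac{3-k}2v^2+k-\sqrt{k^2+v^2}+\frac v2\Big(2-3v^2-k\sqrt{1-v^2}\Big).
\]
We claim that $N\ge0$ on $[0,1]^2$. Since $N$ is concave in $k$, it is enough to consider $k=0$ and $k=1$. We have $N(0,v)=\frac32v^2(1-v)\ge0$ and, with $|u|=\sqrt{1-v^2}$,
\[
N(1,v)=v\left(\frac{1-|u|+u^2}2+\frac{vu^2}{1+v}-\frac v{1+\sqrt{1+v^2}}\right).
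\]
If $v\le2/3$, the first fraction is at least $3/8$ and the last is at most $1/3$. If $v\ge2/3$, the first two add up to at least $\frac12-\frac12|u|+\frac9{10}u^2\ge\frac{31}{72}$, and the last is at most $\sqrt2-1<\frac{31}{72}$. This proves the claim.

Hence $A_{t''}-A_{t'}\ge\Psi(t')-\Psi(t'')$. Since $q(t')\ge1-3\delta$, $q(t'')\le-1+3\delta$ and $|\langle uv\rangle|\le\sqrt{1-q^2}$, this is at least $2\log(2-3\delta)-\sqrt{6\delta}$. So \eqref{turn0} holds.

Now take $\epsilon\le\delta/3$ with $\log(1/(4\epsilon))>14/\delta$. The hypothesis gives $x(t'')\le-1+2\epsilon$, so \eqref{turn0} settles the case $x(t')\ge1-3\epsilon$. Suppose that $t'=0$ and $A_{t''}<a$. By \eqref{turn0} we have $x<1-\delta$ on $[0,t'']$, and hence $x\le(1-x^2)/\delta$ there. Since $\int_0^\infty(1-r^2)\,dt=2$ and $|f|\ge 1-2\epsilon$ at $t''$, Lemma \ref{basic}(c) gives
\[
\log\frac1{4\epsilon}\le(b\circ f)(t'')=\int_0^{t''}x\,dt\le\frac{2+8A_{t''}}\delta\le\frac{14}\delta ,
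\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec3}

Fix $0<a<\log4$ and take $\epsilon$ from Lemma \ref{turn}. Define $r_n=\tanh(t_n/2)$, $n\ge0$, by $1-r_n^2=2^{-n}$. Then $\log2\le t_{n+1}-t_n\le2$ and $\sinh t_n\le2^{n+1}$. Since $g\le2\dot b$, on every radius
\begin{equation}\label{step}
\int_{t_n}^{t_{n+1}}g\,dt\le\log4 .
\end{equation}
Let $\mathcal D_n$ be the family of half-open dyadic arcs of measure $2^{-n-n_0}$. By Lemma \ref{basic}(d) we can fix $n_0$, depending only on $a$, so that $g(r_n\xi)$ oscillates by at most $\epsilon/2$ on each arc of $\mathcal D_n$. For $I\in\mathcal D_n$ with center $\xi_I$ put $z_I=r_n\xi_I$. Let $I_n(\xi)$ be the arc of $\mathcal D_n$ containing $\xi$, and let $g_n(\xi)=g(z_{I_n(\xi)})$. Define stopping times by $\tau_0=0$ and
\[
\sigma_j=\inf\{n>\tau_{j-1}:g_n\ge2-\epsilon\},\qquad \tau_j=\inf\{n>\sigma_j:g_n<\epsilon\},\qquad j\ge1 .
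\]
Let $k=k(\xi)$ be the number of indices $j$ with $\sigma_j<\infty$, and let $E=\{k\ge1\}$.

\medskip
\noindent\emph{Step 1: the number of turns.}
On the radius ending at $\xi$ we have $g(t_{\sigma_j})\ge2-2\epsilon$, which forces $r_{\sigma_j}\ge1-\epsilon$. If $j\geq1$ and $\tau_j<\infty$, then $g(t_{\tau_j})\le2\epsilon$, and so $x(t_{\tau_j})\ge1-3\epsilon$. Lemma \ref{turn} applies to each of the disjoint intervals $[t_{\tau_{j-1}},t_{\sigma_j}]$ with $\sigma_j<\infty$. Therefore
\begin{equation}\label{turns}
ak\le A .
\end{equation}
In particular $E\subset\{A\ge a\}$.

\medskip
\noindent\emph{Step 2: a pointwise estimate.}
We claim that
\begin{equation}\label{pointwise}
L\le\log4\sum_{j=1}^k(\tau_j-\sigma_j)+C_aA .
\end{equation}
Write $L=\sum_n\int_{t_n}^{t_{n+1}}g\,dt$. By \eqref{step}, the indices $n\in\bigcup_j[\sigma_j,\tau_j)$ contribute at most the first term. There are at most $C_a$ indices with $r_n<1-\epsilon/16$, and each contributes at most $8A$, because $g\le4A$. There are at most $16A/\epsilon$ indices with $A_{t_{n+1}}-A_{t_n}\ge\epsilon/16$, and each contributes at most $\log4$.

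For any remaining $n$ we have $g(t_n)\le2-\epsilon/2$. Since $\dot g\le4\mu$, it follows that $g\le2-\epsilon/4$ on $[t_n,t_{n+1}]$. On this interval $r+x=2r-g\ge\epsilon/8$, so that $g\le8(r^2-x^2)/\epsilon$. By Lemma \ref{basic}(c) these indices contribute at most $64A/\epsilon$ in total. This proves \eqref{pointwise}. In particular $L\le C_aA$ outside $E$.

\medskip
\noindent\emph{Step 3: counting arcs.}
Call an arc $I\in\mathcal D_n$, $n\ge1$, \emph{active} if $g(z_I)\ge\epsilon$. A \emph{cluster} is a family of active arcs of the same $\mathcal D_n$, any two of which satisfy $|z_I-z_J|\le4\cdot2^{-n}/\epsilon$. A cluster has at most $M$ members, and the points $z_J$ associated with the children $J$ of its members are at mutual hyperbolic distance at most $R$. Here $M$ and $R$ depend only on $a$. Take $\eta=\eta(\epsilon,R)$ from Lemma \ref{cluster}, and call $I$ \emph{distorted} if $\mu(z_I)>\eta$.

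Put $\lambda=1/(2M)$. For a cluster $\mathcal C\subset\mathcal D_n$ and $i\ge0$ let
\[
S_i(\mathcal C)=\sum\lambda^{\#\{1\le l\le i\,:\,J_l\text{ is distorted}\}},
\]
where the sum runs over all chains $J_0\supset J_1\supset\dots\supset J_i$ of active arcs with $J_0\in\mathcal C$ and $J_l\in\mathcal D_{n+l}$. We prove by induction on $i$ that
\begin{equation}\label{count}
S_i(\mathcal C)\le M\qquad\text{for every cluster }\mathcal C .
\end{equation}
This is clear for $i=0$. Let $i\geq 1$ and let $\mathcal C'$ be the family of active children of members of $\mathcal C$. If some arc of $\mathcal C'$ is not distorted, then $\mathcal C'$ is a cluster by Lemma \ref{cluster}, and $S_i(\mathcal C)\le S_{i-1}(\mathcal C')\le M$. Otherwise
\[
S_i(\mathcal C)=\lambda\sum_{J\in\mathcal C'}S_{i-1}(\{J\})\le\lambda\cdot2M\cdot M=M .
\]

\medskip
\noindent\emph{Step 4: conclusion.}
Let $Z_j(\xi)$ be the number of $n$ with $\sigma_j<n<\tau_j$ for which $I_n(\xi)$ is distorted. For such $n$, Lemma \ref{basic}(b) gives $A_{t_{n+1}}-A_{t_n}\ge\eta/C$. Thus
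\begin{equation}\label{Z}
\sum_jZ_j\le C_aA .
\end{equation}
The set $\{\sigma_j=n\}$ is a union of active arcs $I\in\mathcal D_n$. For each of them, \eqref{count} applied to $\{I\}$ yields
\begin{equation}\label{tail}
\int_{I\cap\{\tau_j>n+i\}}\lambda^{Z_j}\,dm\le M2^{-i}m(I),\qquad i\ge0 .
\end{equation}
In particular $\tau_j<\infty$ almost everywhere on $\{\sigma_j<\infty,\ A<\infty\}$.

Fix $0<s<1/2$, put $\Gamma=4M/(1-2s)$ and define
\[
Y_j=\Gamma^{-1}4^{s(\tau_j-\sigma_j)}\lambda^{Z_j}\qquad\text{if }\tau_j<\infty .
\]
Set $Y_j=0$ if $\sigma_j<\tau_j=\infty$, and $Y_j=1$ if $\sigma_j=\infty$. By \eqref{tail}, the mean of $Y_j$ over an arc $I$ as above is at most
\[
\frac M\Gamma\sum_{i\ge0}4^{s(i+1)}2^{-i}\le\frac{2M}{\Gamma(1-2^{2s-1})}\le1 .
\]
These arcs lie in $E$, and $Y_1,\dots,Y_{j-1}$ are constant on each of them. By induction, $\int_EY_1\cdots Y_j\,dm\le m(E)$ for every $j$. On $\{A<\infty\}$ the products are eventually constant by \eqref{turns}. Moreover \eqref{turns}, \eqref{pointwise} and \eqref{Z} show that almost everywhere on this set
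\[
\prod_{j\geq 1}Y_j\ge\Gamma^{-A/a}e^{sL-C_aA}=|f'|^s(1-2s)^{A/a}(4M)^{-A/a}e^{-C_aA}.
\]
The theorem follows from Fatou's lemma. \qed

\section{Proofs of Theorems \ref{main} and \ref{expo}}\label{sec4}

We have $\Delta G=(1+D)\mu\le2\mu$. Adding a bounded function of $D$ to $G$ lowers the constant $2$ to $\kappa$.

\begin{lm}\label{corrector}
There is $V\in C^2(\D)$ such that $V\le0$, $|V|+|\nabla V|+|\nabla^2V|\le C\mu$ and
\[
\Delta(G+V)\le\kappa\mu .
\]
\end{lm}

\begin{proof}
Let $h(u)=1-\kappa/(1+u)$ and
\[
\psi(d)=\frac1{\sqrt{1-d^2}}\int_d^1h(u)\frac{u\,du}{\sqrt{1-u^2}},\qquad0\le d<1 .
\]
Then $\psi(0)=1-\kappa(\pi/2-1)=0$ and
\begin{equation}\label{ode}
(1-d^2)\psi'(d)=d\,(\psi(d)-h(d)).
\end{equation}
Since $\psi(d)$ is an average of the increasing function $h$ over $[d,1]$, we have $0\le\psi(d)-h(d)\le h(1)-h(d)\le1-d$. Hence $0\le\psi'(d)\le d$. The function $\Phi(d)=-\int_d^1\psi(u)\,du/u$ is therefore smooth and nonpositive on $[0,1)$, with $0\le\Phi'(d)\le d/2$ and $|\Phi''|\le1$. It follows that $\Phi(|w|)$ is a $C^2$ function of $w\in\D$ whose Euclidean derivatives of first and second order are bounded.

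Put $V=\Phi(D)$. Then $V\in C^2(\D)$ and $|V|\le\mu$. By \eqref{coef}, the first and second derivatives of \eqref{Fh} at the origin are $O(\mu(z))$, and this gives the bounds for $\nabla V$ and $\nabla^2V$. Away from the critical points of $f$ we have $\log D=\log|f'|-G$, and so $\Delta\log D=D^2-1$. As $\nabla V=\psi(D)\nabla\log D$, Lemma \ref{basic}(b) and \eqref{ode} give
\[
\Delta V=\psi'(D)\frac{|\nabla D|^2}D-\psi(D)(1-D^2)\le-h(D)(1-D^2)=\kappa\mu-\Delta G .
\]
The inequality extends to the critical points by continuity.
\end{proof}

\begin{lm}\label{small}
There is an absolute constant $K$ such that \eqref{expineq} holds with $c=\kappa s+6Ks^2$ whenever $0<s\le1/K$.
\end{lm}

\begin{proof}
Let $U=G+V$ and
\[
\rho(t)=\sinh t\,\log\coth(t/2)=\frac{2r\log(1/r)}{1-r^2}.
\]
Then $0<\rho<1$, $\dot\rho=\rho\coth t-1$, and $\rho^2\coth t$ is bounded. On each radius define
\[
M=U+\rho\dot U-\kappa A_t,\qquad Q=\frac1{\sinh t}\int_0^t\mu\sinh\tau\,d\tau,\qquad \Lambda=6A_t-g-Q .
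\]
By \eqref{polar} and Lemma \ref{corrector},
\[
\dot M=\rho(\Delta U-X^2U)-\kappa\mu\le-\rho X^2U .
\]
Put $R=\mu+Q+|y|$. Note that $0\le Q\le1$ and $\dot Q\le\mu-Q$. By parts (a) and (c) of Lemma \ref{basic},
\[
\dot\Lambda\ge\mu+Q+y^2/2\ge R^2/6 .
\]
By Lemma \ref{basic}(b), $|\partial_\theta\mu|\le2\mu\sinh t$. So $A_t$ and $Q$ are Lipschitz in $\theta$, with $|XA_t|\le2Q$ and $|XQ|\le2Q$. Moreover $|Xg|\le CR$ by Lemma \ref{basic}(d), and $|X\dot V|\le C\mu\coth t$ by \eqref{polar} and Lemma \ref{corrector}. Hence there is an absolute constant $C_0$ such that
\[
|XU|+\rho|XM|+|X\Lambda|\le C_0R .
\]

Take $K=12C_0^2$, $0<s\le1/K$ and $W=\exp(sM-Ks^2\Lambda)$. Integrating by parts in $\theta$, we obtain for $t>0$
\begin{align*}
\frac d{dt}\int_\T W\,dm&\le\int_\T W\big(-s\rho X^2U-Ks^2\dot\Lambda\big)\,dm\\
&=s^2\int_\T W\big(\rho\,XU\,(XM-KsX\Lambda)-K\dot\Lambda\big)\,dm\\
&\le s^2\big(2C_0^2-K/6\big)\int_\T WR^2\,dm=0 .
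\end{align*}
As $t\to0$, $W$ tends uniformly to $e^{sV(0)}\le1$. Thus $\int_\T W\,dm\le1$ for all $t$.

If $A(\xi)<\infty$, then $\mu\to0$ along the radius by Lemma \ref{basic}(b), and hence $V\to0$ and $\dot V\to0$. Since $g\ge0$ and $\Lambda\le6A$, we get
\[
\liminf_{t\to\infty}W\ge\exp\big(sL-(\kappa s+6Ks^2)A\big)
\]
at such points. It remains to apply Fatou's lemma.
\end{proof}

All the lower bounds will come from the finite Blaschke products
\[
B_{\delta,N}(z)=z\,\frac{\beta-z^N}{1-\beta z^N},\qquad\beta=\sqrt{1-\delta^2/N},\quad0<\delta\le\tfrac12,\quad N=1,2,\dots
\]
The functions $L(B_{\delta,N})$ and $A(B_{\delta,N})$ are invariant under rotation by $2\pi/N$. For any function $\phi$ with this invariance,
\begin{equation}\label{period}
\int_\T\phi\,dm=\frac\delta{2\pi}\int_{-\pi/\delta}^{\pi/\delta}\phi(e^{i\delta u/N})\,du .
\end{equation}

\begin{lm}\label{model}
At the point $e^{i\delta u/N}$, $0<|u|\le\pi/\delta$, we have
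\begin{equation}\label{dom}
0\le A(B_{\delta,N})\le L(B_{\delta,N})\le\log(1+C/u^2).
\end{equation}
For fixed $u\neq0$ and $\delta\to0$, these values of $L(B_{\delta,N})$ and $A(B_{\delta,N})$ converge, uniformly in $N$, to $\gamma(u)=\log(1+u^{-2})$ and to a limit $\alpha(u)$, respectively. Moreover
\[
0\le\alpha\le\log4,\qquad\int_\R\gamma\,du=2\pi,\qquad\int_\R\alpha\,du=\pi(\pi-2).
\]
\end{lm}

\begin{proof}
Write $B=B_{\delta,N}$. The statements on $L(B)$ follow from
\[
|B'(e^{i\delta u/N})|=1+\frac{\delta^2}{(1-\beta)^2+4\beta\sin^2(\delta u/2)},
\]
and then \eqref{easy} gives \eqref{dom}. Let $z=e^{i\delta\zeta/N}$ with $\zeta=u+iv$, $v>0$. Since
\[
\frac{B(z)}z=1-\frac{(1-\beta)(1+z^N)}{1-\beta z^N},\qquad 1-\beta\sim\frac{\delta^2}{2N},
\]
we have $B(z)=\exp\big(\frac{i\delta}N(\zeta-\zeta^{-1}+o(1))\big)$ as $\delta\to0$, locally uniformly in $\zeta$ and uniformly in $N$. In the same sense, $|dt/dv|\to1/v$ and
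\[
D_hB(z)\to\frac{|\zeta^2+1|}{|\zeta|^2+1}=\tanh d(\zeta),\qquad t-d_h(0,B(z))\to\log(1+|\zeta|^{-2}).
\]
Here $d(\zeta)$ is the hyperbolic distance from $\zeta$ to $i$ in the upper half-plane.

Along a radius, $t-d_h(0,B(z))$ increases from $0$ to $L(B)$ with derivative at least $\mu(B)$. So the contribution to $A(B)$ of the values $v\notin[v_0,v_1]$ has upper limit at most
\[
\log\Big(1+\frac1{u^2+v_1^2}\Big)+\gamma(u)-\log\Big(1+\frac1{u^2+v_0^2}\Big),
\]
which tends to $0$ as $v_0\to0$ and $v_1\to\infty$. Hence $A(B)$ converges to
\[
\alpha(u)=\int_0^\infty\big(1-\tanh d(u+iv)\big)\frac{dv}v .
\]
Since $d(u+iv)\ge|\log v|$, we get $\alpha\le2\int_0^\infty(1-\tanh\tau)\,d\tau=\log4$. Finally, $du\,dv/v$ is $v$ times hyperbolic area, and the harmonic function $v$ has mean $1$ on hyperbolic circles centered at $i$. Thus
\[
\int_\R\alpha\,du=2\pi\int_0^\infty(1-\tanh\tau)\sinh\tau\,d\tau=\pi(\pi-2).\qedhere
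\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
By Theorem \ref{local}, $c(s)\le C_a+a^{-1}\log(1/(1-2s))$ for all $s<1/2$ and $0<a<\log4$. By Lemma \ref{small}, $c(s)\le\kappa s+O(s^2)$ as $s\to0$.

Conversely, suppose that \eqref{expineq} holds for some $s,c>0$. Apply it to $B_{\delta,1}$ and let $\delta\to0$. By \eqref{period}, Lemma \ref{model} and Fatou's lemma, which applies because $e^{sL-cA}-1\ge-c\log(1+C/u^2)$, we get
\[
\int_\R\big(e^{s\gamma-c\alpha}-1\big)\,du\le0 .
\]
The integrand is at least $s\gamma-c\alpha$, and hence $c\ge\kappa s$. On $[-1,1]$ it is also at least $4^{-c}|u|^{-2s}-1$. Therefore
\[
4^{-c}\int_{-1}^1|u|^{-2s}\,du\le2+c\int_\R\alpha\,du\le2+4c .
\]
So $s<1/2$ and $4^c(1+2c)\ge1/(1-2s)$. These lower bounds match the upper ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bounds.} We may assume that $A\in L^p(\T)$. Fix $0<a<\log4$ and $0<s<1/2$. By Theorem \ref{local} and Chebyshev's inequality, there is $T=T(a,s)\ge1$ such that $h=(L-TA)_+$ vanishes outside $E$ and satisfies $m(\{h>\lambda\})\le e^{-s\lambda}m(E)$ for $\lambda>0$. Also $m(E)\le a^{-p}\|A\|_p^p$. For $p\ge1$, Minkowski's inequality gives
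\[
K_p\le T+\frac{\Gamma(p+1)^{1/p}}{sa}.
\]
Hence $K_p\le Cp$ for $p\ge1$, and $\limsup_{p\to\infty}K_p/p\le1/(esa)$. Letting $s\to1/2$ and $a\to\log4$, we obtain the bound $1/(e\log2)$.

For $p<1$ take $a=1$ and $s=1/4$. Since $TA\ge T\geq1$ on $E$, concavity gives $L^p\le T^p(A^p+ph)$. As $\int h\,dm\le4m(E)\le4\|A\|_p^p$, we conclude that $K_p\le T(1+4p)^{1/p}\le Te^4$.

Lemma \ref{small} and Jensen's inequality give $\|L\|_1\le(\kappa+6Ks)\|A\|_1$ for small $s$, and so $K_1\le\kappa$. If $C_1>\kappa^p$, choose $s\le1/K$ such that $T=\kappa+6Ks$ satisfies $T^p<C_1$. By Lemma \ref{small}, the function $h=(L-TA)_+$ satisfies $m(\{h>\lambda\})\le e^{-s\lambda}$. Since $(TA+h)^p\le C_1A^p+C(p,T,C_1)h^p$, we obtain \eqref{BNineq}.

\medskip
\noindent\emph{Lower bound for large $p$.} For $p\ge1$, Lemma \ref{model} and dominated convergence give
\[
K_p^p\ge\frac{\int_\R\gamma^p\,du}{\int_\R\alpha^p\,du}\ge\frac{2^{p+1}\Gamma(p+1)}{\pi(\pi-2)(\log4)^{p-1}},
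\]
where we used $\gamma(u)\ge2\log(1/|u|)$. Hence $\liminf_{p\to\infty}K_p/p\ge1/(e\log2)$.

\medskip
\noindent\emph{Failure of \eqref{BNineq} for $0<C_1<\kappa^p$.} This will also show that $K_p\ge\kappa$. By Lemma \ref{model}, as $\delta\to0$ the means of $L(B_{\delta,N})/\delta$ and $A(B_{\delta,N})/\delta$ tend to $1$ and $1/\kappa$, uniformly in $N$. So we can fix $\delta$, write $B_N=B_{\delta,N}$, and let $N\to\infty$ along a sequence for which the means of $L(B_N)$ and $A(B_N)$ tend to limits $\ell_1,\ell_2$ with $\ell_1^p>C_1\ell_2^p$. By \eqref{period} and \eqref{dom}, these functions are bounded in $L^q(\T)$ for every $q<\infty$. Being $2\pi/N$-periodic, they converge weakly in $L^2(\T)$ to the constants $\ell_1$ and $\ell_2$.

Let $f\in\mathcal S$ be a finite Blaschke product. We claim that, as $N\to\infty$,
\begin{equation}\label{add}
\begin{aligned}
L(f\circ B_N)-L(f)-L(B_N)&\to0,\\
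\big(A(f\circ B_N)-A(f)-A(B_N)\big)_+&\to0
\end{aligned}
\end{equation}
in every $L^q(\T)$, $q<\infty$. By the chain rule and \eqref{easy}, both expressions are bounded in each of these spaces, so it suffices to prove convergence in measure. Since $\|B_N-z\|_2^2=2-2\beta\to0$, the maps $B_N$ tend to the identity in measure on $\T$ and locally uniformly in $\D$. The first expression equals $L(f)\circ B_N-L(f)$, and it tends to $0$ in measure because $L(f)$ is continuous.

For the second, the chain rule gives $\mu(f\circ B_N)\le\mu(f)\circ B_N+\mu(B_N)$. The function $D_hf$ is smooth near $\T$ and equals $1$ on $\T$, so $\mu(f)(z)\le C(f)(1-|z|^2)$. By Lemma \ref{basic}(a), $1-|B_N(r\xi)|^2\le|B_N'(\xi)|(1-r^2)$. Hence
\[
\int_{r_0}^1\mu(f)(B_N(r\xi))\frac{2\,dr}{1-r^2}\le2C(f)|B_N'(\xi)|(1-r_0),\qquad 0<r_0<1 .
\]
Since $L(B_N)$ is bounded in $L^1(\T)$, the right side tends to $0$ in measure as $r_0\to1$, uniformly in $N$. On $|z|\le r_0$ we have $\mu(f)\circ B_N\to\mu(f)$ uniformly. So the integral over the whole radius tends to $A(f)$ in measure, and \eqref{add} follows.

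Let $q=\max(p,2)$ and $f_0(z)=z$. Define $f_n=f_{n-1}\circ B_{N_n}$ inductively. We take $N_n$ so large that the two errors in \eqref{add}, with $f=f_{n-1}$, have $L^q$ norm at most $2^{-n}$, that
\[
\Big|\int_\T(L(B_{N_n})-\ell_1)(L(B_{N_j})-\ell_1)\,dm\Big|\le2^{-n},\qquad j<n,
\]
and that the same holds with $A$ and $\ell_2$ in place of $L$ and $\ell_1$. Then the Ces\`aro means of $L(B_{N_j})$ and $A(B_{N_j})$ converge to $\ell_1$ and $\ell_2$ in $L^2(\T)$. They also converge in $L^q(\T)$, because they are bounded in $L^{2q}(\T)$. Therefore
\[
\lim_{n\to\infty}\frac{\|L(f_n)\|_p}n=\ell_1,\qquad\limsup_{n\to\infty}\frac{\|A(f_n)\|_p}n\le\ell_2 .
\]
So $\|L(f_n)\|_p^p-C_1\|A(f_n)\|_p^p\to\infty$, and the proof is complete.
\end{proof}

\section{Inner Functions with Bounded Accumulated Distortion}\label{sec5}

The negative statements in Corollary \ref{spaces} rest on the following construction.

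\begin{lm}\label{example}
Given positive integers $N_1,N_2,\dots$, there is a Blaschke product $f\in\mathcal S$ such that $\|A(f)\|_\infty\le C$ and, for every $n\ge1$,
\begin{equation}\label{distr}
m(\{|f'|>\lambda\})\ge\frac{4^{-n}}{2\pi\sqrt\lambda},\qquad1\le\lambda\le N_n^2 .
\end{equation}
\end{lm}

\begin{proof}
Take disjoint arcs $J_n$ with $m(J_n)=2^{-n}$, and split $J_n$ into $N_n$ equal arcs. For each of these arcs $I\subset J_n$, with center $\xi_I$, put
\[
\delta_I=4^{-n}m(I)^2,\qquad w_I=(1-\delta_I)\xi_I,\qquad P_I(z)=\frac{1-|w_I|^2}{|1-\overline{w_I}z|^2}.
\]
Let $f$ be the Blaschke product with zeros at $0$ and at the points $w_I$. Comparing $1-|f|^2$ with the corresponding quantities for the factors of $f$, we get
\[
\max(1,P_I)\le e^G\le1+\sum_{I'}P_{I'} .
\]
In particular $|f'(\xi)|\ge\delta_I/|\xi-w_I|^2$. If $1\le\lambda\le N_n^2$, then $\delta_I\le\frac12\sqrt{\delta_I/\lambda}$. So $|f'|>\lambda$ on the subarc of $I$ where $|\xi-\xi_I|<\frac12\sqrt{\delta_I/\lambda}$. Adding over $I\subset J_n$ gives \eqref{distr}.

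Almost every $\xi\in\T$ lies in one of the arcs $I$. Fix such a point and let $d=|\xi-w_I|$. Recall that $|1-\overline{w_{I'}}r\xi|$ is comparable to $|\xi-w_{I'}|+1-r$. Hence, for each $n$, the sum of $P_{I'}(r\xi)$ over the arcs $I'\subset J_n$ with $I'\ne I$ is at most $C4^{-n}\sum_{j\geq1} j^{-2}$. It follows that
\begin{equation}\label{Gex}
G(r\xi)=\log\Big(1+\frac{\delta_I}{(d+1-r)^2}\Big)+O(1),\qquad0\le r<1 .
\end{equation}
If $d\ge\sqrt{\delta_I}$, then $A(\xi)\le L(\xi)\le C$. Otherwise let $r'=1-\sqrt{\delta_I}$ and $r''=1-d$. By Lemma \ref{basic}(a),
\[
\mu\le1-|x|=1-r+\min(g,2r-g).
\]
Bounding the minimum by $2r-g$ on $[r',r'']$ and by $g$ elsewhere, we obtain
\[
A(\xi)\le2+2G(r'\xi)+\big[L(\xi)-G(r''\xi)\big]+\big[2b(r'')-2b(r')-G(r''\xi)\big].
\]
By \eqref{Gex}, $G(r'\xi)=O(1)$, while each of $L(\xi)$, $G(r''\xi)$ and $2b(r'')-2b(r')$ equals $\log(\delta_I/d^2)+O(1)$. Hence $A(\xi)\le C$.
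\end{proof}

\begin{proof}[Proof of Corollary \ref{spaces}]
Replacing $f$ by $\varphi\circ f$, where $\varphi$ is an automorphism, preserves $A(f)$ and changes $\log|f'|$ by a bounded function. So we may assume that $f\in\mathcal S$.

(a) The decreasing rearrangement of $\big|\log|1-\xi|\big|$ is $\log(1/u)+O(1)$, $0<u<1$. Suppose that this function is in $\mathcal X$ and that $A\in\mathcal X$. Take $c>c(1/4)$. By Theorem \ref{expo}, the decreasing rearrangement of $(L-4cA)_+$ is at most $4\log(1/u)$. Hence $L\in\mathcal X$. The opposite implication is \eqref{easy}.

Suppose now that $\log|1-\xi|\notin\mathcal X$, and let $f$ be given by Lemma \ref{example}. By \eqref{distr}, for each $n$ the decreasing rearrangement of $L$ is at least
\[
2\min\Big(\log^+\frac{4^{-n}}{2\pi u},\ \log N_n\Big).
\]
For fixed $n$, the $\mathcal X$-norm of a function with this rearrangement tends to infinity with $N_n$. Choose $N_n$ so that it exceeds $n$. Then $L\notin\mathcal X$, although $A\in L^\infty(\T)\subset\mathcal X$.

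(b) We have $|f'(r\xi)|\le e^{G(r\xi)}\le|f'(\xi)|$. So for inner $f$, the derivative is in $H^s$ if and only if $|f'|\in L^s(\T)$. In this case $e^A\in L^s(\T)$ by \eqref{easy}. Conversely, let $A$ be finite almost everywhere, $0<s<s'<1/2$ and $c>c(s')$. H\"older's inequality and Theorem \ref{expo} give
\[
\int_\T|f'|^s\,dm\le\Big(\int_\T\exp\Big(\frac{cs}{s'-s}A\Big)dm\Big)^{1-s/s'},
\]
which proves the remaining assertions.

(c) By \eqref{distr}, $\int_\T|f'|^{1/2}\,dm\ge(2\pi)^{-1}4^{-n}\log N_n$ for every $n$. It suffices to choose $N_n$ with $\log N_n\ge5^n$.
\end{proof}

\end{document}
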